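# COMPLEX CORRECTION-TO-SCALING EXPONENTS OF THE DILUTED ISING MODEL BELOW DIMENSION 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability eigenvalues $b_1,b_2$ of the random fixed point of the weakly diluted quenched $m$-vector model are studied as functions of the dimension $d=4-\varepsilon$. For arbitrarily small $\varepsilon$ they are shown to be complex in an interval of $m$ with endpoints $8/5\pm(24/5\sqrt5)\sqrt\varepsilon-38\varepsilon/5+O(\varepsilon^{3/2})$. For the Ising model ($m=1$), a factorization of the stability determinant gives the leading correction exponent to order $\varepsilon^3$, one order beyond the published six-loop series. The two eigenvalues are found to merge at $d_+=3.9884(2)$ and to remain complex at least down to $d=3.95$. Oscillating corrections to scaling, previously attributed to the approximation scheme, are thus a property of the model.

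## Introduction

Quenched dilution changes the critical exponents of a magnet whose pure specific heat diverges as a power [1]. The Ising model between two and four dimensions is the standard example. Near $d=4$ its one-loop renormalization group (RG) equations are degenerate, and the exponents expand in $\sqrt\varepsilon$ [2]. Near $d=2$ conformal perturbation theory applies [3]. At $d=3$ there are six-loop [4] and Monte Carlo [5] estimates.

The dependence on continuous $d$ was followed in the massive scheme at two loops by Holovatch and Shpot [6], and at three loops by Holovatch and Yavors'kii [7]. Both calculations give complex stability eigenvalues above some dimension, about $2.9$ and $3.3$ respectively. The authors of [7] regarded this as an artifact that recedes as the order grows. Their table ends at $d=3.8$.

Closer to $d=4$, the best available results are the $\sqrt\varepsilon$-expansions of the two eigenvalues. They were obtained at five loops by Folk, Holovatch and Yavors'kii [8,9], from the RG functions of [10], and at six loops by Kompaniets, Kudlis and Sokolov [11]. These series are real term by term, and their coefficients grow rapidly. The partial sums for one eigenvalue turn negative, which suggests an unstable fixed point [8]. In [11] they were judged unsuitable for resummation.

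Complex exponents are known for other random problems, such as dipolar magnets and extended or long-range correlated defects [12]. That they are allowed in the replica limit is discussed in [13]. Their connection with negative-norm operators has been analysed for pure models continued in the dimension or in the number of fields [14]. We are not aware of a controlled demonstration for short-range interactions and uncorrelated point disorder.

The aim of this paper is to give one. The two eigenvalues turn out to collide very close to $d=4$, where perturbation theory is accurate. The collision invalidates the series for the individual eigenvalues, but not those for their sum and product. Passing to symmetric functions is the usual treatment of merging eigenvalues [15]. Here it also yields an additional order of the expansion.

Section 1 defines the model and states the published input. Section 2 derives the trace and determinant of the stability matrix. Section 3 gives the results and their accuracy, and Section 4 summarizes them. The longer expressions are in the Appendix.

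## 1. The Model and the RG-functions

We use the replica-symmetric Lagrangian [2]

$$
{\cal L}=\int d^dR\Big\{\frac12\sum_{\alpha=1}^n\big[|\nabla\vec\phi^{\,\alpha}|^2+m_0^2|\vec\phi^{\,\alpha}|^2\big]
+\frac{u_0}{4!}\sum_{\alpha=1}^n|\vec\phi^{\,\alpha}|^4+\frac{v_0}{4!}\Big(\sum_{\alpha=1}^n|\vec\phi^{\,\alpha}|^2\Big)^2\Big\},
\tag{1}
$$

with $m$-component fields, $u_0>0$, $v_0<0$ and $n\to0$. In the minimal subtraction scheme

$$
\beta_u=u\,(F-\varepsilon),\qquad \beta_v=v\,(G-\varepsilon),
\tag{2}
$$

where $F(u,v)$ and $G(u,v)$ do not depend on $\varepsilon$. With $a=u/3$ and $w=v/3$, the known two-loop functions are

$$
\begin{aligned}
F&=(m+8)a+12w-3(3m+14)a^2-2(11m+58)aw-82w^2,\\
G&=2(m+2)a+8w-5(m+2)a^2-22(m+2)aw-42w^2,\\
\gamma_\phi&=\tfrac12\big[(m+2)(a^2+2aw)+2w^2\big].
\end{aligned}
\tag{3}
$$

Up to a rescaling of the couplings, their coefficients are the $d\to4$ limits of the two-loop coefficients of [7]. For $m=1$ we also use the five-loop $F$ and $G$ of [9,10], listed in the Appendix.

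The mixed (random) fixed point solves $F=G=\varepsilon$, and there $\gamma_\phi=\eta$. The correction-to-scaling exponents $b_1,b_2$ are the eigenvalues of $B_{ij}=\partial\beta_{u_i}/\partial u_j$ at this point. They do not depend on the renormalization scheme.

Put $y=\sqrt\varepsilon$ and $c=\sqrt{24/53}=0.672927$. For $m=1$, the six-loop results of [11], Eqs. (8), (36) and (35), read

$$
u^*=cy-0.567019y^2+0.92997y^3+1.27497y^4+1.03926y^5+O(y^6),
\tag{4}
$$

$$
\begin{aligned}
b_1&=2y^2+3.70401y^3+11.3087y^4+64.072y^5+O(y^6),\\
b_2&=cy-1.92551y^2-0.572525y^3-13.9313y^4-69.3309y^5+O(y^6).
\end{aligned}
\tag{5}
$$

Equation (4) is our only six-loop input. The series (5) serve as a check.

## 2. The Rearrangement of the Series

Let $T=\operatorname{tr}B$ and $P=\det B$. Then

$$
b_{1,2}=\frac T2\Big(1\mp\sqrt{1-\kappa}\Big),\qquad \kappa=\frac{4P}{T^2}.
\tag{6}
$$

The fixed point is stable when $T>0$ and $P>0$. It is a node for $\kappa<1$ and a focus for $\kappa>1$. Since $T$ and $P$ are polynomials in the entries of $B$, they are regular at $\kappa=1$.

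**Factorization of the determinant.** Introduce a coordinate $s$ by

$$
v=-\rho\,u,\qquad \rho=\frac{4-m}{4}-s,
$$

and write $f(u,s)=F$ and $h(u,s)=F-G$. By (2), the flow with the momentum scale $\mu$ is

$$
\frac{d\ln u}{d\ln\mu}=f-\varepsilon,\qquad \frac{ds}{d\ln\mu}=\rho\,h .
$$

As $\varepsilon$ varies, the mixed fixed point moves along the curve $h=0$, and $\varepsilon=f$ on that curve. In the coordinates $(\ln u,s)$ the stability matrix is

$$
B=\begin{pmatrix}u\,\partial_uf&\partial_sf\\ \rho u\,\partial_uh&\rho\,\partial_sh\end{pmatrix}.
\tag{7}
$$

Along the curve, $ds/du=-\partial_uh/\partial_sh$. Hence $d\varepsilon/du=\partial_uf-\partial_sf\,\partial_uh/\partial_sh$, and we obtain the exact relations

$$
T=A+C,\qquad P=AE,
\tag{8}
$$

where

$$
A=\rho\,\partial_sh,\qquad C=u\,\partial_uf,\qquad E=u\,\frac{d\varepsilon}{du}.
$$

The discriminant is therefore

$$
T^2-4P=(A-C)^2-4A\,(E-C).
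\tag{9}
$$

**General $m$.** Substituting $w=-\rho a$ in (3) gives

$$
\begin{aligned}
f&=[4(m-1)+12s]\,a+\big[-\tfrac{85}{8}m^2+25m-8+O(s)\big]a^2+O(a^3),\\
h&=4sa+\big[-\tfrac12m(5m+4)+(8-20m)s+O(s^2)\big]a^2+O(a^3).
\end{aligned}
$$

The equation $h=0$ yields $s=m(5m+4)a/8+O(a^2)$. Up to terms of order $a^3$,

$$
\begin{aligned}
\varepsilon&=4(m-1)a-\tfrac18(25m^2-248m+64)a^2,\\
A&=(4-m)a+\big(\tfrac52m^2-24m+8\big)a^2,\\
C&=4(m-1)a-\big(\tfrac{55}{4}m^2-56m+16\big)a^2,\\
E-C&=\tfrac32m(5m+4)a^2 .
\end{aligned}
\tag{10}
$$

Inserting these in (9), we find

$$
T^2-4P=a^2\big[(5m-8)^2-K(m)\,a+O(a^2)\big],
\tag{11}
$$

$$
K(m)=\tfrac12\big(265m^3-1928m^2+3232m-768\big).
$$

Unlike the $\varepsilon$-expansion, this expansion is regular at $m=1$.

**The Ising case.** For $m=1$ we have $\partial_sh=4u/3+O(u^2)$, and an $L$-loop term first enters $A$ or $C$ at order $u^L$. The five-loop functions therefore determine both through $u^5$. The calculation in the Appendix gives

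$$
\begin{aligned}
A&=u-1.5u^2-1.489082u^3+1.343672u^4+42.9197u^5,\\
C&=2.916667u^2+12.261570u^3+9.247964u^4-191.6020u^5 .
\end{aligned}
\tag{12}
$$

The remaining factor, $E=2yu^*/(du^*/dy)$, follows from (4) alone. Substituting (4),

$$
\begin{aligned}
A&=cy\,\big[1-1.852006y+2.408730y^2+0.50206y^3+3.2593y^4+O(y^5)\big],\\
E&=2y^2\big[1+0.842616y-1.34395y^2-11.4423y^3-26.274y^4+O(y^5)\big].
\end{aligned}
$$

Then (8) gives $T=cy\,M(y)$ and $P=2cy^3N(y)$, with

$$
\begin{aligned}
M&=1+0.110697y+4.65353y^2-3.89719y^3-7.8150y^4+O(y^5),\\
N&=1-1.009390y-0.49575y^2-6.4216y^3-4.638y^4+O(y^5).
\end{aligned}
\tag{13}
$$

The sum of the two series (5) reproduces all of $M$, and their product reproduces $N$ through $y^3$. The last coefficient of $N$ cannot be obtained from (5) and is new. By the $L$-loop approximation we mean (13) truncated after $y^{L-2}$.

## 3. Results

**The focus region of the $m$-vector model.** The first term in (11) vanishes at $m=8/5$, where $K=6912/25>0$. The discriminant is therefore negative there for all sufficiently small $\varepsilon$. By (10), $a=5\varepsilon/12+O(\varepsilon^2)$, so

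$$
b_{1,2}=\varepsilon\pm i\sqrt5\,\varepsilon^{3/2}+O(\varepsilon^2)\qquad(m=8/5).
$$

To find the boundary of this region, put $m=8/5+\delta$ with $\delta=O(\sqrt\varepsilon)$. We have $K'(8/5)=-2256/5$ and $a=(5\varepsilon/12)(1-5\delta/3)+O(\varepsilon^2)$. The bracket in (11) vanishes when

$$
25\delta^2+380\,\delta\,\varepsilon-\tfrac{576}{5}\,\varepsilon=O(\varepsilon^2).
$$

Thus the mixed fixed point is a focus for $m_-<m<m_+$, where

$$
m_\pm=\frac85\pm\frac{24}{5\sqrt5}\sqrt\varepsilon-\frac{38}{5}\varepsilon+O(\varepsilon^{3/2}).
\tag{14}
$$

Higher loops affect only the remainder in (14), so they cannot remove the region.

The replica limit is what makes this possible. The one-loop flow of $(a,w)$ is a gradient flow [16] with the metric

$$
\begin{pmatrix}m+2&m+2\\ m+2&mn+2\end{pmatrix},
$$

whose determinant is $m(m+2)(n-1)$. For $n>1$ the metric is positive and the eigenvalues are real. For $n=0$ it is indefinite. At one loop the fixed-point vector $(a,w)$ is itself an eigenvector of $B$, and its squared norm is $m(5m-8)a^2/8=2\eta$. The focus region thus starts where this eigenvector becomes null and $\eta$ changes sign.

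According to (11), the lower boundary continues as the curve $a\simeq(5m-8)^2/K(m)$. The function $K$ is positive for $1\le m\le8/5$, and the curve reaches the Ising line at the small coupling $a\simeq0.022$. The crossing can therefore be located with the series (13).

**The leading correction exponent of the Ising model.** Dividing $P$ by the series (5) for $b_2$ gives

$$
b_1=2\varepsilon+3.70401\,\varepsilon^{3/2}+11.3087\,\varepsilon^2+64.072\,\varepsilon^{5/2}+466.4\,\varepsilon^3+O(\varepsilon^{7/2}).
\tag{15}
$$

The last term extends the six-loop result of [11] by one order.

**The dimension of the collision.** By (6) and (13), the eigenvalues are complex when

$$
\frac8c\,y\,N(y)>M(y)^2,\qquad \frac8c=11.88837 .
\tag{16}
$$

The smallest value $\varepsilon_+$ at which the two sides are equal converges quickly with the order:

| loops | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
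| $\varepsilon_+$ | 0.0071 | 0.0090 | 0.0117 | 0.0117 | 0.0116 |

The expansions of this model are expected to diverge and not to be Borel summable [17]. We use them only as asymptotic series at small $y$, without resummation. To make the error estimate explicit, suppose that the remainders in (13) obey

$$
|\Delta M|\le\Lambda y^5,\qquad|\Delta N|\le\Lambda y^5 .
\tag{17}
$$

This is an assumption about the unknown orders, not a proved bound.

The existence of the focus needs very little from (17). At $\varepsilon=0.02$ we have $M=1.0946$, $N=0.8273$ and $8y/c=1.6813$. The inequality (16) then holds for every $\Lambda\le850$, more than a hundred times the largest coefficient in (13).

For the quoted errors we take $\Lambda=100$ on $\varepsilon\le0.05$. With either sign of the remainders, (16) fails for $\varepsilon\le0.0114$ and holds for $0.0118\le\varepsilon\le0.05$. Hence

$$
d_+=4-\varepsilon_+=3.9884(2).
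\tag{18}
$$

Throughout this range $T$ and $P$ are positive. The fixed point is a stable node for $d_+<d<4$ and a stable focus for $3.95\le d<d_+$. Table 1 lists the eigenvalues.

*Table 1. The ratio $\kappa$ at four, five and six loops, and the six-loop eigenvalues of the diluted Ising model. Errors correspond to $\Lambda=100$.*

| $d$ | $\kappa^{(4)}$ | $\kappa^{(5)}$ | $\kappa^{(6)}$ | $b_1,\ b_2$ |
|---|---|---|---|---|
| 3.999 | 0.3579 | 0.3579 | 0.3579 | 0.00213, 0.01932 |
| 3.995 | 0.7323 | 0.7325 | 0.7326 | 0.01183(2), 0.03716(2) |
| 3.990 | 0.950 | 0.950 | 0.951 | 0.0276(3), 0.0432(3) |
| $d_+$ | | | 1 | 0.0385(4), double |
| 3.980 | 1.159 | 1.157 | 1.161 | $0.0521(3)\pm0.021(1)\,i$ |
| 3.970 | 1.243 | 1.234 | 1.243 | $0.066(1)\pm0.032(4)\,i$ |
| 3.960 | 1.268 | 1.247 | 1.261 | $0.078(2)\pm0.04(1)\,i$ |
| 3.950 | 1.260 | 1.223 | 1.241 | $0.090(4)\pm0.044(25)\,i$ |

**Corrections to scaling.** Since $P\ne0$, the fixed point depends smoothly on $d$, and so do $\nu$, $\eta$ and $\gamma$. What changes at $d_+$ is the form of the corrections. In the focus region, with $b_{1,2}=b'\pm ib''$, the linearized flow gives the susceptibility at reduced temperature $t$ as

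$$
\chi\propto t^{-\gamma}\Big[1+{\cal A}\,t^{\nu b'}\cos(\nu b''\ln t+\varphi)+\dots\Big],
$$

with non-universal ${\cal A}$ and $\varphi$.

At $d_+$ the entry $\partial_sf=4u+O(u^2)$ of (7) is nonzero, so $B$ is a Jordan block. The correction then has the form $t^{\nu b}({\cal A}+{\cal A}'\ln t)$.

**Comparison with the earlier series.** By (6), $b_1$ and $b_2$ have a square-root branch point at $y_+=\sqrt{\varepsilon_+}\simeq0.108$. It contributes terms proportional to $k^{-3/2}y_+^{-k}$ to their $k$-th coefficients, with opposite signs for the two eigenvalues.

This accounts for the pattern in (5) and (15). The ratios of successive coefficients of $b_1$ are $1.85$, $3.05$, $5.67$ and $7.28$, rising towards $1/y_+\simeq9.3$, and the large coefficients cancel in $T$.

The series (5) therefore cannot be used below $d_+$. At $d=3.95$ their partial sums are $0.206$ and $-0.026$, whereas Table 1 gives a stable focus. The negative values noticed in [8] set in because the branch point has been passed.

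A seven-loop calculation can test this picture. The $\varepsilon^3$ coefficient of $b_2$ equals $-466.4+cM_5$, where $M_5$ is the next coefficient of $M$. Under (17) with $\Lambda=100$, it must lie in the range $-466\pm70$.

## 4. Conclusions

The random fixed point of the weakly diluted $m$-vector model has complex correction-to-scaling exponents in a region of the $(d,m)$ plane that begins at $(4,8/5)$. Near that point the statement is asymptotically exact, and the boundary is given by (14).

For the Ising model we have extended the leading correction exponent to order $\varepsilon^3$. We have also located the edge of the region at $d_+=3.9884(2)$ and determined both eigenvalues for $3.95\le d<4$. The numerical errors rest on the remainder estimate (17). Contrary to the interpretation in [7], the interval of oscillatory approach does not disappear as the order of the calculation increases.

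The lower edge of the interval is not determined here, because the series (13) lose their accuracy below $d\approx3.95$. In particular, we cannot decide whether the complex values found in [7] for $3.4\le d\le3.8$ are correct. The Monte Carlo values $b_1=0.33(3)$ and $b_2=0.82(8)$ at $d=3$ [5] correspond to $\kappa\approx0.8$. If the fixed point varies continuously with $d$, a second collision must therefore occur between $d=3$ and $d=3.95$. The existing estimates of $\nu$, $\eta$ and the marginal component number $m_c$ are not altered by this work.

## Appendix

For $m=1$, the coefficients of $u^L,u^{L-1}v,\dots,v^L$ in $F$ and $G$ are as follows ([9], Eqs. (11) and (12)).

| $L$ | $F$ |
|---|---|
| 1 | 3, 4 |
| 2 | −17/3, −46/3, −82/9 |
| 3 | 32.54968284, 123.1987313, 158.1816418, 60.32526811 |
| 4 | −271.6057842, −1318.116311, −2452.429994, −2003.560971, −559.7143854 |
| 5 | 2848.568254, 16789.89843, 40367.08593, 48971.12730, 29091.77179, 6377.751189 |

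| $L$ | $G$ |
|---|---|
| 1 | 2, 8/3 |
| 2 | −5/3, −22/3, −14/3 |
| 3 | 7, 36.36645522, 62.25499170, 25.45714897 |
| 4 | −39.91261012, −259.2586891, −650.5641816, −667.3761895, −200.9263690 |
| 5 | 301.5110976, 2344.277996, 7434.635066, 11721.60876, 8469.158907, 2003.976188 |

Put $v=-(3/4-s)u$, and write $f=\sum_Lf_L(s)u^L$ and $h=\sum_Lh_L(s)u^L$. To the orders in $s$ that are needed,

$$
\begin{aligned}
f_1&=4s, & h_1&=\tfrac43s,\\
f_2&=\tfrac{17}{24}-\tfrac53s-\tfrac{82}{9}s^2, & h_2&=-\tfrac12-\tfrac43s-\tfrac{40}{9}s^2,\\
f_3&=3.678086-12.274842s+22.449789s^2, & h_3&=-0.325771+1.782252s+17.473382s^2+34.868119s^3,\\
f_4&=5.644732-75.962434s, & h_4&=-0.919294-5.415945s-6.359609s^2,\\
f_5&=-5.715898, & h_5&=9.911105+24.29616s .
\end{aligned}
$$

Solving $h=0$ order by order gives

$$
s=0.375u+0.619328u^2+1.276290u^3-5.756229u^4+O(u^5).
$$

On this curve,

$$
\partial_sh=\tfrac43u-\tfrac43u^2-1.551081u^3+2.183954u^4+44.53515u^5+O(u^6).
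$$

Multiplying by $\rho=3/4-s$ gives $A$ in (12), and the sum $\sum_LLf_L(s)u^L$ gives $C$. As a further check, inverting $\varepsilon=f(u,s(u))$ reproduces (4) through $y^4$.
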